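\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}

\title{Majorization by analytic functions with positive real part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Herglotz functions, Helson--Szeg\H{o} weights, reflectionless measures, maximal functions}
\subjclass[2020]{30H10 (Primary); 30E20, 42A50, 42B25 (Secondary)}

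\begin{document}

\begin{abstract}
Problem 5.74 in the collection of Hayman and Lingham asks which non-negative functions on the unit circle are dominated by the modulus of an analytic function with positive real part. We solve it. The answer is an integrability condition with respect to explicit weights attached to finite families of arcs, and it gives the exact size of the smallest majorant. As an application, we show that a damped Hardy--Littlewood maximal function is dominated for every measure precisely when the damping factor is square Dini. We also show that domination is not preserved by $C^1$ changes of variable, so that it admits no bi-Lipschitz invariant description.
\end{abstract}

\maketitle

\section{Introduction}

Let $\PP$ be the class of analytic functions in the unit disc $\D$ with positive real part. Every $F\in\PP$ has finite non-zero boundary values almost everywhere on the unit circle $\T$. A measurable function $f\geq0$ on $\T$ will be called \emph{dominated} if the quantity
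\[
\|f\|_*:=\inf\big\{|F(0)|\,:\,F\in\PP,\ f\leq|F|\text{ a.e. on }\T\big\}
\]
is finite, the infimum of the empty set being $\infty$. The moduli of the functions in $\PP$ are the limiting case of the weights for which the Hilbert transform is bounded on $L^2$, as the following classical result shows.

\begin{theo}[Helson--Szeg\H{o} \cite{HS}, Hunt--Muckenhoupt--Wheeden \cite{HMW}]
A weight on $\T$ belongs to the Muckenhoupt class $A_2$ if and only if it is comparable to $|F|$ for some $F\in\PP$ with $\sup_\D|\arg F|<\pi/2$.
\end{theo}

As long as the argument stays away from $\pm\pi/2$, majorization is only a matter of size: $f$ has such a majorant if and only if $f\in L^q$ for some $q>1$. Necessity follows from Zygmund's inequality \eqref{eq:zygmund}. For sufficiency, one uses the theorem of Coifman and Rochberg \cite{CR} that $(Mf^q)^{1/q}$ is an $A_1$ weight, where $M$ is the Hardy--Littlewood maximal operator. The same device underlies Wolff's restriction theorem for Muckenhoupt weights \cite[Chapter IV]{GR}.

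For the full class $\PP$ the picture is different. Every integrable function is dominated by its Herglotz integral, and every dominated function is in weak $L^1$, by Kolmogorov's theorem. The first condition is not necessary, as $F(z)=1/(1-z)$ shows, and the second one is not sufficient.

\begin{theo}[Wolff \cite{Wolff}; see also \cite{NW}]\label{theo:wolff}
There exists a non-negative function in weak $L^1$ which is not dominated.
\end{theo}

The problem of characterizing the dominated functions is Problem 5.74 in Hayman and Lingham's collection \cite{HL}, where no progress on it is reported. The purpose of this paper is to solve it.

By a \emph{system of arcs} we mean a finite, possibly empty, family of pairwise disjoint closed arcs $I_1,\dots,I_n\subset\T$, where the two endpoints of each $I_j$ have been named $a_j$ and $b_j$, \emph{in either order}. A system determines a set and a weight,
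\[
E:=\T\setminus\bigcup_{j=1}^nI_j,\qquad w(\zeta):=\prod_{j=1}^n\left|\frac{\zeta-a_j}{\zeta-b_j}\right|^{1/2}.
\]
We put $\varepsilon_j=1$ if $I_j$ runs counterclockwise from $b_j$ to $a_j$, and $\varepsilon_j=-1$ otherwise. The system is \emph{balanced} if $\sum_j\varepsilon_j|I_j|=0$. Let $m$ be normalized arc length. For $0<p<1$ we define
\begin{align*}
N_p(f)&:=\sup\left(\int_Ef^p\,w^{1-p}\,dm\right)^{1/p},\\
W(f)&:=\sup\,\sup_{\lambda>0}\,\lambda\int_{E\cap\{f>\lambda w\}}w\,dm,
\end{align*}
where the unmarked suprema run over all systems of arcs. Our first theorem reads as follows.

\begin{theo}\label{theo:main}
Let $f\geq0$ be measurable on $\T$, and let $0<p<1$. The following are equivalent.
\begin{enumerate}
\item There exists $F\in\PP$ such that $f\leq|F|$ almost everywhere.
\item $N_p(f)<\infty$.
\item $W(f)<\infty$.
\end{enumerate}
More precisely,
\begin{equation}\label{eq:main}
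\Big(\cos\frac{p\pi}{2}\Big)^{1/p}N_p(f)\leq\|f\|_*\leq N_p(f),\qquad\frac14W(f)\leq\|f\|_*\leq e\,W(f).
\end{equation}
In particular, $\|f\|_*=\lim_{p\to0}N_p(f)$. If $f$ is bounded away from zero, then
\begin{equation}\label{eq:exact}
\log\|f\|_*=\sup\int_Ew\log\frac fw\,dm,
\end{equation}
the supremum being taken over all balanced systems.
\end{theo}

For instance, the choice $p=1/2$ says that $f$ is dominated if and only if the integrals
\[
\int_{\T\setminus\bigcup I_j}\sqrt{f(\zeta)}\;\prod_j\left|\frac{\zeta-a_j}{\zeta-b_j}\right|^{1/4}dm(\zeta)
\]
are uniformly bounded. In condition (3), the empty system accounts for the weak $L^1$ condition, and the other systems supply what is missing from it.

The closest earlier work comes from the study of peak sets for analytic H\"older classes, where one needs to dominate negative powers of the distance to a closed set; see \cite{NO} and, above all, Noell and Wolff \cite{NW}, who used duality in this connection. Duality also describes the functions in $\D$ that have a harmonic majorant \cite{HMNT}. Our proof starts with a separation argument too, and we claim no novelty for that step. It produces a condition involving $\|\widetilde\rho\|_{L^1}$ for arbitrary densities $\rho$. The main point is that, with no loss in the constant, it is enough to consider the densities $w\chi_E$, for which this norm is an explicit entropy. The measures $w\chi_E\,dm$ are known in spectral theory as finite-gap reflectionless measures; see \cite{MPV,PR}. The idea of approximating a Herglotz function by making its argument oscillate between a few values is borrowed from that subject, and in particular from Poltoratski and Remling \cite{PR}.

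Section \ref{sec:arcs} collects the properties of the weights $w$, and Section \ref{sec:duality} contains the separation and approximation arguments. They are combined in Section \ref{sec:proof} to prove Theorem \ref{theo:main}.

Two questions remain. The first is how much of the Coifman--Rochberg construction survives in the class $\PP$. The second is whether the products in Theorem \ref{theo:main} could be traded for cruder, purely metric, quantities. To discuss them, let $\sigma\colon(0,2\pi]\to(0,1]$ be a non-decreasing function such that $\sigma(t)/t$ is non-increasing. For a finite positive measure $\mu$ on $\T$, set
\[
M_\sigma\mu(\zeta):=\sup_{I\ni\zeta}\sigma(|I|)\frac{\mu(I)}{|I|},
\]
where $I$ ranges over arcs. We identify $\T$ with $\R/2\pi\mathbb Z$, and we say that an orientation-preserving $C^1$ diffeomorphism $\phi$ of $\T$ is of class $C^{1,\sigma}$ if $|\phi'(s)-\phi'(t)|\leq C\sigma(|s-t|)$ for some constant $C$. Both questions turn out to involve the square Dini condition
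\begin{equation}\label{eq:dini}
\int_0^{2\pi}\sigma(t)^2\,\frac{dt}{t}<\infty.
\end{equation}

\begin{theo}\label{theo:second}
Let $\sigma$ be as above.
\begin{description}
\item[(i)] The function $M_\sigma\mu$ is dominated for every finite positive measure $\mu$ if and only if \eqref{eq:dini} holds.
\item[(ii)] If $\sigma(0^+)=0$ and \eqref{eq:dini} fails, then there are a dominated function $f$ and a diffeomorphism $\phi$ of class $C^{1,\sigma}$ such that $f\circ\phi$ is not dominated.
\end{description}
On the other hand,
\begin{description}
\item[(iii)] If $\int_0^{2\pi}\sigma(t)\,dt/t<\infty$, then $f\circ\phi$ is dominated whenever $f$ is dominated and $\phi$ is of class $C^{1,\sigma}$.
\end{description}
\end{theo}

\begin{rem}
Part (i) with $\sigma\equiv1$ contains Theorem \ref{theo:wolff}. Part (ii) applies to $\sigma(t)=(\log(20/t))^{-1/2}$. It shows that no condition which is invariant under bi-Lipschitz maps, or even under $C^1$ diffeomorphisms, can characterize the dominated functions. Part (iii) is a consequence of a classical estimate for conjugate functions, and it is included for comparison.
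\end{rem}

We have not been able to close the gap between (ii) and (iii).

\begin{question}
Does \eqref{eq:dini} imply that diffeomorphisms of class $C^{1,\sigma}$ preserve the dominated functions?
\end{question}

Theorem \ref{theo:second} is proved in Section \ref{sec:maximal}. The positive half of (i) is obtained by verifying condition (2) of Theorem \ref{theo:main}. The negative results come from a test function built, generation by generation, around the zeros of the conjugate function of a Cantor measure.

\subsection*{Notation}
The length of an arc $I$ is $|I|=2\pi m(I)$. The conjugate function $\widetilde u$ is normalized to have mean zero, and $P\mu$ is the Poisson integral of $\mu$. We write $A\lesssim B$ when $A\leq CB$ with an absolute constant $C$.

\section{Weights generated by arcs}\label{sec:arcs}

We begin by recalling some standard facts, for which we refer to \cite[Chapters II and III]{Garnett}. For a real function $v\in L^\infty(\T)$, let $\E_v$ be the outer function with boundary values
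\[
\E_v=\exp(iv-\widetilde v\,).
\]
Then $\arg\E_v$ is the Poisson integral of $v$, and $|\E_v(0)|=1$. Zygmund's inequality states that if $q>0$ and $q\|v\|_\infty<\pi/2$, then $\E_v\in H^q$ and
\begin{equation}\label{eq:zygmund}
\int_\T|\E_v|^q\,dm\leq\frac{1}{\cos(q\|v\|_\infty)}.
\end{equation}
Let $\V$ be the set of real measurable functions with $|v|\leq\pi/2$. Every $F\in\PP$ has the form $|F(0)|\E_v$ with $v=\arg F\in\V$. Conversely, $\E_v\in\PP$ for all $v\in\V$ other than the two constants $\pm\pi/2$. By Fatou's lemma,
\begin{equation}\label{eq:fatou}
\int_\T\mre Q\,dm\leq\mre Q(0),\qquad Q\in\PP.
\end{equation}
Finally, $\arg(1-e^{i\theta})=(\theta-\pi)/2$ for $0<\theta<2\pi$. Hence, if the arc $I$ runs counterclockwise from $b$ to $a$, a comparison of arguments gives
\begin{equation}\label{eq:arc}
\E_{\frac\pi2\chi_I}(z)=e^{i\pi m(I)/2}\left(\frac{1-\overline az}{1-\overline bz}\right)^{1/2}.
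\end{equation}

To a system of arcs we associate the function
\[
G:=\E_v,\qquad v:=\frac\pi2\sum_j\varepsilon_j\chi_{I_j}.
\]

\begin{lemma}\label{lemma:system}
The function $G$ associated to a system of arcs belongs to $\PP\cap H^{3/2}$. Almost everywhere, $G=w$ on $E$ and $G=i\varepsilon_jw$ on $I_j$. If the system is balanced, then $w\chi_E\,dm$ is a probability measure and
\begin{equation}\label{eq:entropy}
\frac\pi2\int_\T|\mim G|\,dm=\int_Ew\log w\,dm.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:arc}, $|G|=w$ on $\T$, and $G\in H^{3/2}$ because the points $b_j$ are distinct. The boundary values of $\arg G$ are given by $v$, which proves the first two assertions.

If the system is balanced, then $v$ has mean zero and $G(0)=1$. Hence $\int_Ew\,dm=\int_\T\mre G\,dm=1$. Since $\log G\in H^3$, the function $G\log G$ belongs to $H^1$, and it vanishes at the origin. Its real part on $\T$ is
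\[
\mre G\,\log|G|-v\mim G=\chi_E\,w\log w-\frac\pi2|\mim G|,
\]
and \eqref{eq:entropy} follows by integration.
\end{proof}

The next lemma gives the necessity of our conditions. We state it for general $G$, since this will be convenient in Section \ref{sec:maximal}.

\begin{lemma}\label{lemma:necessary}
Let $F,G\in\PP$ with $|G(0)|=1$, and let $E\subset\T$ be a measurable set on which the boundary values of $G$ are real and positive. Then, for $0<p<1$ and $\lambda>0$,
\begin{equation}\label{eq:strong}
\cos\frac{p\pi}{2}\int_E|F|^pG^{1-p}\,dm\leq|F(0)|^p
\end{equation}
and
\begin{equation}\label{eq:weak}
\lambda\int_{E\cap\{|F|>\lambda G\}}G\,dm\leq4|F(0)|.
\end{equation}
\end{lemma}

\begin{proof}
The function $Q=F^pG^{1-p}$ belongs to $\PP$, and $|\arg Q|\leq p\pi/2$ on $E$. Thus \eqref{eq:strong} follows from \eqref{eq:fatou}.

The left-hand side of \eqref{eq:weak} is at most $\lambda$, by \eqref{eq:fatou}, so we may assume that $\lambda>2|F(0)|$. This time, consider
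\[
Q:=\left(\frac1F+\frac1{\lambda G}\right)^{-1}\in\PP,
\]
for which $|Q(0)|\leq2|F(0)|$. On $E\cap\{|F|>\lambda G\}$ we have $Q=\lambda G/(1+\xi)$ with $|\xi|<1$, and therefore $\mre Q\geq\lambda G/2$. Another application of \eqref{eq:fatou} finishes the proof.
\end{proof}

\section{Duality and approximation}\label{sec:duality}

After taking logarithms, the search for a majorant becomes a convex problem. Note that $\V$ is a convex and weakly compact subset of the real Hilbert space $L^2(\T)$.

\begin{lemma}\label{lemma:convex}
For a measurable $f\geq0$ and $c\in\R$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\|f\|_*\leq e^c$.
\item[(b)] $\|\min(f,n)\|_*\leq e^c$ for every $n\geq1$.
\item[(c)] There exists $v\in\V$ such that $f\leq e^{c-\widetilde v}$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (a) implies (b). If (b) holds, then the sets
\[
\V_n:=\big\{v\in\V\,:\,\widetilde v\leq c+1/n-\log\min(f,n)\text{ a.e.}\big\}
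\]
are non-empty, because they contain the arguments of suitable majorants of $\min(f,n)$. They are decreasing, convex and closed in $L^2$, hence weakly compact, and any point of their intersection satisfies (c). If (c) holds, then $e^c\E_v$ is a majorant in $\PP$, unless $v$ is constant. In that case $\widetilde v=0$, and we use the constant $e^c$.
\end{proof}

For the rest of this section, $f$ is a fixed function with $\log f\in L^\infty$. Then $0<\|f\|_*<\infty$, and the functional
\[
\Phi(G):=\int_\T\mre G\,\log f\,dm-\frac\pi2\int_\T|\mim G|\,dm
\]
is continuous on $H^1$. We call a continuous real function $v$ on $\T$ \emph{admissible} if it has mean zero, $\|v\|_\infty<\pi/2$, and the sets $\{v>0\}$ and $\{v<0\}$ have disjoint closures. For such $v$, the function $\E_v$ is in $H^1$ by \eqref{eq:zygmund}.

\begin{lemma}\label{lemma:separation}
If $c<\log\|f\|_*$, then there is an admissible $v$ with $\Phi(\E_v)>c$.
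\end{lemma}

\begin{proof}
The set
\[
\mathcal K:=\{-\widetilde v-u\,:\,v\in\V,\ u\in L^2,\ u\geq0\}
\]
is convex and closed in $L^2$, being the sum of a weakly compact convex set and a closed convex cone. By Lemma \ref{lemma:convex}, it does not contain $\log f-c$. Hence there is a real $\rho\in L^2$, $\rho\neq0$, such that
\[
\int_\T\rho\,(\log f-c)\,dm>\sup_{k\in\mathcal K}\int_\T\rho k\,dm.
\]
The supremum is finite, which forces $\rho\geq0$, and we normalize $\rho$ to have mean one. Since $-\int\rho\,\widetilde v\,dm=\int\widetilde\rho\,v\,dm$, the supremum equals $\frac\pi2\|\widetilde\rho\|_{L^1}$. Thus $\Phi(\rho+i\widetilde\rho)>c$.

Replacing $\rho$ by one of its Fej\'er means, we may assume that it is a strictly positive trigonometric polynomial. Then $\rho+i\widetilde\rho=\E_{v_0}$ is bounded, and $v_0=\arctan(\widetilde\rho/\rho)$ is continuous, has mean zero, and satisfies $\|v_0\|_\infty<\pi/2$. If $v_0\equiv0$, we are done. Otherwise, for small $\eta>0$, put
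\[
v:=\max(v_0-\eta,0)+\kappa_\eta\min(v_0+\eta,0),
\]
where $\kappa_\eta>0$ is chosen so that $v$ has mean zero. As $\eta\to0$ we have $\kappa_\eta\to1$ and $v\to v_0$ uniformly, so $v$ is admissible for small $\eta$. Because $\E_{v-v_0}(0)=1$, inequality \eqref{eq:zygmund} gives
\[
\|\E_{v-v_0}-1\|_{L^2}^2=\|\E_{v-v_0}\|_{L^2}^2-1\leq\frac1{\cos(2\|v-v_0\|_\infty)}-1\longrightarrow0.
\]
Therefore $\E_v=\E_{v_0}\E_{v-v_0}$ tends to $\E_{v_0}$ in $H^1$, and $\Phi(\E_v)>c$ when $\eta$ is small.
\end{proof}

We now replace $v$ by a function with values in $\{0,\pm\pi/2\}$. This can only be done in the weak sense, and a weak approximation may well increase the $L^1$ norm of the imaginary part. We prevent this by keeping the sign of the argument unchanged.

\begin{lemma}\label{lemma:approx}
For every admissible $v$ there is a sequence of balanced systems of arcs whose associated functions $G_n$ satisfy $\Phi(G_n)\to\Phi(\E_v)$.
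\end{lemma}

\begin{proof}
Choose a smooth function $\psi$ with $|\psi|\leq\pi/4$ such that $\psi=\pm\pi/4$ in a neighbourhood of the closure of $\{\pm v>0\}$. Divide $\T$ into $n$ equal arcs $J$. If $n$ is large, then $\psi=\pm\pi/4$ on every $J$ that meets $\{\pm v>0\}$. In particular, $v$ does not change sign on any $J$.

Whenever $v\not\equiv0$ on $J$, let $I_J$ be the closed arc concentric with $J$ such that
\[
\frac\pi2\,m(I_J)=\left|\int_Jv\,dm\right|,
\]
and name its endpoints so that $\varepsilon_J$ is the sign of $v$ on $J$. Since $\|v\|_\infty<\pi/2$, the arc $I_J$ lies in the interior of $J$, and we obtain a system of arcs. The function $v_n:=\frac\pi2\sum_J\varepsilon_J\chi_{I_J}$ has the same integral as $v$ over each $J$. Hence the system is balanced, and $v_n\to v$ in the weak-star topology of $L^\infty$. It follows that $G_n=\E_{v_n}$ converges to $\E_v$ at every point of $\D$.

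By construction, $|v_n-\psi|\leq\pi/4$. As $\E_\psi$ is bounded, \eqref{eq:zygmund} shows that the functions $G_n=\E_\psi\E_{v_n-\psi}$ are bounded in $H^{3/2}$. Consequently $G_n\to\E_v$ weakly in $L^{3/2}(\T)$.

Finally, $\psi=\pm\pi/4$ wherever $\pm\mim G_n>0$, so that
\[
\Phi(G_n)=\int_\T\mre G_n\,\log f\,dm-2\int_\T\psi\mim G_n\,dm.
\]
The same identity holds for $\E_v$. Its right-hand side is a weakly continuous functional on $L^{3/2}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Lemmas \ref{lemma:system} and \ref{lemma:necessary} give the two lower bounds for $\|f\|_*$ in \eqref{eq:main}. For the upper bounds, let $L(f)$ denote the supremum in \eqref{eq:exact}.

Suppose first that $\log f\in L^\infty$. If $G$ is associated to a balanced system, then Lemma \ref{lemma:system} yields
\[
\Phi(G)=\int_Ew\log f\,dm-\int_Ew\log w\,dm=\int_Ew\log\frac fw\,dm.
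\]
Lemmas \ref{lemma:separation} and \ref{lemma:approx} therefore show that
\begin{equation}\label{eq:upper}
\log\|f\|_*\leq L(f).
\end{equation}
For a balanced system, $d\omega:=w\chi_E\,dm$ is a probability measure. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int\log\frac fw\,d\omega\leq\frac1p\log\int\Big(\frac fw\Big)^pd\omega\leq\log N_p(f).
\end{equation}
Moreover, $\omega(\{f/w>\lambda\})\leq W(f)/\lambda$ for all $\lambda>0$, so that
\[
\int\log\frac fw\,d\omega\leq\log W(f)+\int_0^\infty\omega\big(\{f/w>e^sW(f)\}\big)\,ds\leq\log W(f)+1.
\]
Together with \eqref{eq:upper}, this proves \eqref{eq:main} when $\log f\in L^\infty$.

For general $f$, let $f_n:=\min(f,n)$ and apply the previous case to $\max(f_n,\eta)$, where $\eta>0$. We get
\[
\|f_n\|_*^p\leq N_p(f)^p+\eta^pN_p(1)^p,\qquad\|f_n\|_*\leq e\big(W(f)+\eta W(1)\big).
\]
The numbers $N_p(1)$ and $W(1)$ are finite. Letting $\eta\to0$ and using Lemma \ref{lemma:convex}, we obtain \eqref{eq:main}, and with it the equivalence of (1), (2) and (3). Since $(\cos\frac{p\pi}2)^{1/p}\to1$ as $p\to0$, we also have $N_p(f)\to\|f\|_*$.

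Lastly, assume that $f$ is bounded away from zero. Inequality \eqref{eq:jensen} remains valid, and letting $p\to0$ gives $L(f)\leq\log\|f\|_*$. Conversely, $\log\|f_n\|_*\leq L(f_n)\leq L(f)$ by \eqref{eq:upper}, and Lemma \ref{lemma:convex} gives $\log\|f\|_*\leq L(f)$. \qed

\medskip

The sum of two functions in $\PP$ need not majorize either of them, so the following consequence is not apparent from the definition. Its finite version lies behind the theorem of Noell and Wolff \cite{NW} on unions of peak sets.

\begin{coro}
For any sequence of measurable functions $f_j\geq0$,
\[
\Big\|\sup_jf_j\Big\|_*\leq4e\sum_j\|f_j\|_*.
\]
\end{coro}

\begin{proof}
The set $\{\sup_jf_j>\lambda w\}$ is the union of the sets $\{f_j>\lambda w\}$. Hence $W(\sup_jf_j)\leq\sum_jW(f_j)$, and \eqref{eq:main} applies.
\end{proof}

\section{Maximal functions and changes of variable}\label{sec:maximal}

The negative statements of Theorem \ref{theo:second} rest on a single example.

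\begin{example}[A Cantor measure]\label{ex:cantor}
Put $\ell_k:=16^{-k}$ and $\I_0:=\{[0,1]\}$. The family $\I_{k+1}$ is obtained by replacing each $I\in\I_k$ with the two intervals of length $\ell_{k+1}$ at its ends. The open interval between these two children is the \emph{gap} of $I$. Let $\mu_0$ be the probability measure on the resulting Cantor set $K\subset\R/2\pi\mathbb Z$ which gives mass $2^{-k}$ to each $I\in\I_k$. Its Herglotz integral
\[
H(z):=\int\frac{e^{is}+z}{e^{is}-z}\,d\mu_0(s)
\]
belongs to $\PP$ and satisfies $H(0)=1$. Outside the null set $K$ we have
\[
H(e^{it})=ih(t),\qquad h(t):=\int\cot\frac{t-s}{2}\,d\mu_0(s).
\]
If $t$ lies in the gap of $I\in\I_k$, then
\begin{equation}\label{eq:derivative}
-h'(t)\geq2\int_I\frac{d\mu_0(s)}{(t-s)^2}\geq\frac{2\cdot8^k}{\ell_k}.
\end{equation}

We claim that $h$ vanishes in the middle half of $I=[x,x+\ell_k]$. Let $t=x+\ell_k/4$. The left child of $I$ contributes at least $2^{-k-1}\cot(\ell_k/8)\geq\frac728^k$ to $h(t)$. Since $|\cot(u/2)|\leq2/|u|$ for $|u|\leq1$, the right child contributes at most $\frac{16}{11}8^k$ in modulus. The rest of $K$ splits into pieces of mass $2^{-j-1}$ at distance at least $\frac78\ell_j$ from $t$, for $0\leq j<k$. Together they contribute at most $\frac87\sum_{j<k}8^j\leq\frac8{49}8^k$ in modulus. Thus $h(x+\ell_k/4)>0$, and in the same way $h(x+3\ell_k/4)<0$.

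Let $\gamma_I$ be the zero of $h$ between these two points. The interval
\[
U_I:=(\gamma_I-\ell_k/8,\ \gamma_I+\ell_k/8)
\]
is contained in the gap of $I$. In particular, the intervals $U_I$, $I\in\bigcup_k\I_k$, are pairwise disjoint.
\end{example}

At distance about $\ell_k$ from $\gamma_I$, the function $|h|$ is at least of order $8^k$. The next lemma bounds from below the cost of having a fraction $s_k$ of this size near the zeros as well.

\begin{lemma}\label{lemma:zeros}
Let $(s_k)_{k\geq0}$ be positive numbers, and let
\[
g:=\sum_{k\geq0}s_k8^k\sum_{I\in\I_k}\chi_{[\gamma_I,\,\gamma_I+\ell_k/32]}.
\]
Then $\big(\sum_ks_k^2\big)^{1/2}\lesssim\|g\|_*$.
\end{lemma}

\begin{proof}
Fix $n$. In this proof, only generations $k\leq n$ are used. Put
\[
\Lambda:=\Big(\sum_{k\leq n}s_k^2\Big)^{1/2},\qquad\tau_k:=\frac{s_k}{16\Lambda},\qquad\delta_k:=\tau_k\ell_k,
\]
so that $\sum_k\tau_k^2=1/256$ and $\delta_k\leq\ell_k/16$. For $I\in\I_k$, let $J_I:=[\gamma_I-\delta_k,\gamma_I+\delta_k]\subset U_I$.

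The boundary argument of $H$ is $\pi/2$ on the left half of $J_I$ and $-\pi/2$ on its right half. Let $v\in\V$ be equal to $0$ on all the intervals $J_I$, and to $\arg H$ elsewhere. Then $G:=\E_v$ belongs to $\PP$, and it is positive on each $J_I$. By \eqref{eq:arc}, $|G|=|h|\prod_Iq_I$ on $\T$, where for $I\in\I_k$ and $u=t-\gamma_I$,
\[
q_I(t)^2=\frac{\big|\sin\frac{u+\delta_k}{2}\,\sin\frac{u-\delta_k}{2}\big|}{\sin^2\frac u2}=\left|1-\frac{\sin^2(\delta_k/2)}{\sin^2(u/2)}\right|.
\]
For $|u|\leq1$, the last quotient lies between $\delta_k^2/(2u^2)$ and $2\delta_k^2/u^2$.

Let $I\in\I_k$ and $t=\gamma_I+u$, with $0<u\leq\delta_k/2$. Then $q_I(t)\geq\delta_k/(2u)$, while $|h(t)|\geq2\cdot8^ku/\ell_k$ by \eqref{eq:derivative}. Hence
\[
|h(t)|\,q_I(t)\geq\tau_k8^k.
\]
If $I'\in\I_j$ is different from $I$, then $t\notin U_{I'}$, and so $|t-\gamma_{I'}|\geq\ell_j/8\geq2\delta_j$. Since $\sqrt{1-y}\geq e^{-y}$ for $0\leq y\leq1/2$, we get
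\[
q_{I'}(t)\geq\exp\left(-\frac{2\tau_j^2\ell_j^2}{(t-\gamma_{I'})^2}\right).
\]
For fixed $j$, the points $\gamma_{I'}$ are at mutual distance at least $\ell_j/4$. Therefore
\[
\sum_{I'\in\I_j\setminus\{I\}}\frac{\ell_j^2}{(t-\gamma_{I'})^2}\leq2\sum_{i\geq0}\Big(\frac18+\frac i4\Big)^{-2}<160,
\]
and $\prod_{I'\neq I}q_{I'}(t)\geq\exp(-320\sum_j\tau_j^2)=e^{-5/4}$. We have shown that
\[
G\geq e^{-5/4}\tau_k8^k\quad\text{and}\quad g=s_k8^k\qquad\text{on }(\gamma_I,\gamma_I+\delta_k/2].
\]

Now let $F\in\PP$ satisfy $|F|\geq g$. We apply \eqref{eq:strong} with $p=1/2$ on the union of these intervals. There are $2^k$ of them in generation $k$, and $2^k\ell_k8^k=1$. Thus
\[
|F(0)|^{1/2}\gtrsim\sum_{k\leq n}2^k\delta_k8^k\sqrt{s_k\tau_k}=4\sqrt\Lambda\sum_{k\leq n}\tau_k^2=\frac{\sqrt\Lambda}{64}.
\]
Letting $n\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:second}]
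Since $\sigma(t)\leq\sigma(2t)\leq2\sigma(t)$, condition \eqref{eq:dini} is equivalent to the square summability of $\sigma_k:=\sigma(2\pi2^{-k})$, and also to that of $s_k:=\sigma(\ell_k)$. Below, $g$ is the function of Lemma \ref{lemma:zeros} for this choice of $(s_k)$.

\begin{description}
\item[(i)] We have $M_\sigma\mu_0\geq s_k8^k$ on each $I\in\I_k$, and hence $M_\sigma\mu_0\geq g$. If \eqref{eq:dini} fails, Lemma \ref{lemma:zeros} shows that $M_\sigma\mu_0$ is not dominated.

Conversely, assume \eqref{eq:dini} and let $\mu$ be a finite positive measure. Fix a system of arcs, with associated function $G$, and put $d\omega:=w\chi_E\,dm$. By Lemma \ref{lemma:system}, $u:=\mre G$ is the Poisson integral of $\omega$, and $\omega(\T)\leq1$. For $\zeta\in E$, define
\[
R(\zeta):=\sup_J\frac{\mu(J)}{\omega(J)},\qquad S(\zeta):=\frac1{w(\zeta)}\Big(\sum_{k\geq0}\sigma_k^2\,u(r_k\zeta)^2\Big)^{1/2},
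\]
where $r_k:=1-2^{-k}$ and $J$ runs over the open arcs centred at $\zeta$ and the whole circle. The Poisson kernel is a positive superposition of the characteristic functions of these sets, so $P\mu(r\zeta)\leq R(\zeta)u(r\zeta)$. If $I\ni\zeta$ and $2^{-k-1}<m(I)\leq2^{-k}$, then $\mu(I)/|I|\lesssim P\mu(r_k\zeta)$. Consequently,
\begin{equation}\label{eq:pointwise}
M_\sigma\mu\lesssim R\,S\,w\qquad\text{on }E.
\end{equation}
The Besicovitch covering lemma gives $\omega(\{R>\lambda\})\lesssim\mu(\T)/\lambda$, whence
\begin{equation}\label{eq:R}
\int R^{2/3}\,d\omega\lesssim\mu(\T)^{2/3}.
\end{equation}

To estimate $S$, note that $u(r\zeta)\lesssim u(r\xi)$ whenever $\xi\in\T$ and $|\xi-\zeta|\leq1-r$, by Harnack's inequality. Therefore
\[
u(r\zeta)^2\lesssim\int_\T\frac{1-r^2}{|\zeta-r\xi|^2}\,u(r\xi)^2\,dm(\xi).
\]
The function $\mre(1/G)$ is positive and harmonic, and its boundary values are $\chi_E/w$. It thus majorizes the Poisson integral of $\chi_E/w$. Moreover, $\mre(1/G)=u/|G|^2\leq1/u$ in $\D$. By Fubini's theorem,
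\[
\int_E\frac{u(r\zeta)^2}{w(\zeta)}\,dm(\zeta)\lesssim\int_\T u(r\xi)^2\mre\frac1{G(r\xi)}\,dm(\xi)\leq u(0)\leq1.
\]
Summing over $r=r_k$, we find that $\int S^2\,d\omega\lesssim\sum_k\sigma_k^2$. Together with \eqref{eq:pointwise}, \eqref{eq:R} and H\"older's inequality, this gives
\begin{align*}
\int_E\sqrt{w\,M_\sigma\mu}\,dm&\lesssim\Big(\int R^{2/3}\,d\omega\Big)^{3/4}\Big(\int S^2\,d\omega\Big)^{1/4}\\
&\lesssim\mu(\T)^{1/2}\Big(\sum_k\sigma_k^2\Big)^{1/4}.
\end{align*}
The bound does not depend on the system, so Theorem \ref{theo:main} yields
\[
\|M_\sigma\mu\|_*\lesssim\mu(\T)\Big(\sum_k\sigma_k^2\Big)^{1/2}<\infty.
\]

\item[(ii)] Let $f:=|h|$, which is dominated by $H$. Fix a smooth function $\beta\geq0$, supported in $(-1/8,1/8)$, with $\beta=1$ on $[0,1/32]$. For a small $\kappa>0$, define
\[
\phi(t):=t+\kappa\sum_{k\geq0}s_k\ell_k\sum_{I\in\I_k}\beta\Big(\frac{t-\gamma_I}{\ell_k}\Big),\qquad0\leq t\leq2\pi.
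\]
The terms have disjoint supports and $s_k\to0$, so the differentiated series converges uniformly. If $\kappa$ is small enough, $\phi$ is a $C^1$ diffeomorphism of $\T$ which maps each $U_I$ onto itself.

If $s,t\in\overline{U_I}$ and $I\in\I_k$, then
\[
|\phi'(s)-\phi'(t)|\leq\kappa\|\beta''\|_\infty\,\sigma(\ell_k)\frac{|s-t|}{\ell_k}\leq\kappa\|\beta''\|_\infty\,\sigma(|s-t|),
\]
because $\sigma(t)/t$ is non-increasing. Since $\phi'=1$ outside the open intervals $U_I$, the same bound holds for all $s$ and $t$, with twice the constant. Thus $\phi$ is of class $C^{1,\sigma}$.

For $t\in[\gamma_I,\gamma_I+\ell_k/32]$, the point $\phi(t)$ lies in $U_I$ and $\phi(t)-\gamma_I\geq\kappa s_k\ell_k$. By \eqref{eq:derivative}, $f(\phi(t))\geq2\kappa s_k8^k$. Hence $f\circ\phi\geq2\kappa g$, and $f\circ\phi$ is not dominated, by Lemma \ref{lemma:zeros}.

\item[(iii)] For $v\in C^1(\T)$ we have
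\[
\widetilde v(t)=\frac1{2\pi}\int_{t-\pi}^{t+\pi}\big(v(s)-v(t)\big)\cot\frac{t-s}{2}\,ds.
\]
A change of variables shows that
\[
\widetilde v(\phi(t))-\widetilde{v\circ\phi}\,(t)=\frac1{2\pi}\int_{t-\pi}^{t+\pi}\big(v(\phi(s))-v(\phi(t))\big)\,\Delta(t,s)\,ds,
\]
where
\[
\Delta(t,s):=\phi'(s)\cot\frac{\phi(t)-\phi(s)}{2}-\cot\frac{t-s}{2}.
\]
By the mean value theorem, $|\Delta(t,s)|\leq C_\phi\big(1+\sigma(|t-s|)/|t-s|\big)$. The Dini condition then gives
\[
\big\|\widetilde v\circ\phi-\widetilde{v\circ\phi}\,\big\|_\infty\leq C\|v\|_\infty,
\]
with $C$ depending only on $\phi$ and $\sigma$. Approximating by Fej\'er means in $L^2$, we extend this estimate to all $v\in\V$.

If $f$ is dominated, then $f\leq e^{c-\widetilde v}$ for some $c\in\R$ and $v\in\V$, by Lemma \ref{lemma:convex}. It follows that
\[
f\circ\phi\leq\exp\big(c+C\pi/2-\widetilde{v\circ\phi}\,\big).
\]
As $v\circ\phi\in\V$, the same lemma shows that $f\circ\phi$ is dominated. \qedhere
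\end{description}
\end{proof}

\end{document}
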